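# One Timer Suffices: An Optimal Reduction and a Complete Proof Rule for First-Order Temporal Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotan, Elad, Padon and Shoham reduce the verification of first-order linear temporal properties to termination by adding a timer function for every subformula. They then prove termination with a sound rule based on implicit rankings. We strengthen both parts.

First, we give a sound and complete polynomial-time reduction whose only timer is a single integer variable. It is correct for every intended semantics that is closed under elementary substructures, which covers uninterpreted, finite, well-founded and integer sorts. Neither the timer nor the closure hypothesis can be dropped.

Second, we determine what the rule proves when history, witness and prophecy symbols are allowed. It proves exactly the termination statements that are provable in the theory $\mathsf{ACA}_0^+$, and a single countdown variable can replace every ranking. If the ranking may also use one primitive recursive well-order, then every true property of a system over uninterpreted, finite and numeric sorts has a proof.

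## 1 Introduction

A growing body of work proves liveness of infinite-state systems modeled in first-order logic [1–6]. Properties are written in first-order linear temporal logic (FO-LTL), and proof obligations are sent to an SMT solver. The liveness-to-safety reduction [3–5] accepts every FO-LTL property but is incomplete. The ranking rules of [2,6] are tailored to particular shapes of properties.

Lotan, Elad, Padon and Shoham [1] recently obtained a uniform method. Their main theorem says that a system satisfies $\varphi$ exactly when its product with a *timer system* terminates. For each subformula $\psi(\vec x)$ of $\neg\varphi$, the timer system has a function into $\mathbb N\cup\{\infty\}$ that predicts when $\psi(\vec x)$ will next hold. Termination of the product is then shown by an invariant and an *implicit ranking*.

Two questions remain. The first is how much arithmetic the reduction needs. A timer function stores a number for every tuple of a possibly infinite domain, and [1] reports that combining functions, quantifiers and integers can be hard for the solver. The second is whether the whole method is complete. The reduction loses nothing, but the termination rule is only known to be sound. We answer both questions.

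For the first, the obstacle is that a formula such as $\forall x.\square\lozenge p(x)$ imposes infinitely many obligations, while one counter can bound only finitely many at a time. We therefore enforce fairness on a growing finite set of elements. The set grows so that its limit is closed under the Skolem functions of *all* states of the trace. Elements outside the limit may be treated unfairly, but they can be deleted, and what remains is a real counterexample.

For the second, we show that prophecy timers make the entire future of a trace available in its initial state, and that history variables then carry out recursions over it. A proof in arithmetic that no infinite trace exists becomes a first-order argument that one of finitely many induction or recursion steps fails. The ranking counts down to that step.

*Contributions.*

- We reduce FO-LTL verification to termination with one integer timer (Theorem 1 and Corollary 1).
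- We show that this is optimal. A timer is necessary, and it must be reset infinitely often. For arbitrary intended semantics, no number of integer timers suffices, while one unary timer function does (Theorem 2).
- We characterize what the termination rule of [1] proves with auxiliary symbols (Theorem 3), and deduce that it is complete when one well-order is added (Theorem 4).
- We show that without additional prophecy the rule is incomplete, even with an oracle for its verification conditions (Theorem 5).

Section 2 gives an example and Section 3 fixes notation. Section 4 treats timers and Section 5 treats rankings. Section 6 compares with earlier work and concludes. All proofs are in Appendix A.

## 2 Running Example

Consider an arbitrary set of threads, in which every thread has a supervisor. The immutable relation $\mathrm{sup}$ satisfies $\forall x\exists y.\,\mathrm{sup}(x,y)$ initially. The constant $\mathrm{run}$ names the scheduled thread, and requests $\mathrm{req}(x)$ appear at arbitrary times. A thread is served when one of its supervisors runs:
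$$\forall x.\ \mathrm{done}'(x)\leftrightarrow \mathrm{done}(x)\vee \mathrm{sup}(x,\mathrm{run}).$$
The system satisfies
$$(\forall y.\,\square\lozenge\,\mathrm{run}=y)\ \to\ \square\,\forall x.(\mathrm{req}(x)\to\lozenge\,\mathrm{done}(x)).$$
The reduction of [1] enforces the assumption by giving each thread its own timer.

With one timer we can work in rounds. At the start of a round we take a finite set of *visited* threads and set the timer. Each of these threads must run before the timer expires.

The difficulty is to decide which threads to visit. Suppose that we visit only the values of constants. Take two threads $a,b$, both supervised only by $b$, and let $a$ issue a request and run forever. Every round succeeds, yet $a$ is never served. This trace is not a counterexample, since it starves $b$. We also cannot delete $b$, since the initial condition needs it.

Skolemizing the initial condition gives a function $g$ with $\mathrm{sup}(x,g(x))$, and we should visit $g(x)$ whenever we visit $x$. However, $g$ is constrained only in the first state, whereas $x$ may be discovered much later. Our construction therefore remembers every pair $(x,g(x))$ from every earlier state. Each thread has finitely many remembered successors at any moment, so the visited set stays finite. In the example, visiting $a$ forces a visit to $b$, and a later round cannot end until $b$ runs.

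## 3 Preliminaries

*First-Order Logic.* Signatures are finite and many-sorted, and constants are nullary functions. A *substructure* has nonempty domains and is closed under all functions. Universal sentences are preserved by passing to substructures. A substructure is *elementary* if it agrees with the full structure on all formulas with parameters from it.

*Transition Systems.* We follow [1]. A system $\mathcal T=(\Gamma,\iota,\tau)$ over $\Sigma$ consists of an axiom $\Gamma$ and an initial condition $\iota$ over $\Sigma$, and a transition formula $\tau$ over $\Sigma\uplus\Sigma'$. An *intended semantics* $\mathcal S$ is a class of $\Sigma$-structures.

The states of $\mathcal T(\mathcal S)$ are the members of $\mathcal S$ that satisfy $\Gamma$. A trace is a sequence of states over one domain that starts in $\iota$ and whose consecutive pairs satisfy $\tau$. A system *terminates* if it has no infinite trace. A symbol is *immutable* if $\tau$ says that it does not change. When we extend a signature, the semantics leaves the new sorts and symbols unconstrained, except for the sort of timers.

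We call $\mathcal S$ *hereditary* if it is closed under substructures. Any combination of the following is hereditary: uninterpreted sorts, finite sorts, well-founded orders, $\mathbb N$ with zero and successor, and $\mathbb Z$ with zero, successor and predecessor.

*FO-LTL.* Formulas use the operators next $\bigcirc$, until $\mathcal U$, and release $a\,\mathcal R\,b:=\neg(\neg a\,\mathcal U\,\neg b)$, with $\lozenge$ and $\square$ defined as usual. Quantifiers range over the shared domain of the trace. We write $\mathcal T(\mathcal S)\models\varphi$ if every infinite trace satisfies the closed formula $\varphi$.

*Arithmetic.* $\mathsf{PA}$ is Peano arithmetic. $\mathsf{ACA}_0$ is second-order arithmetic with arithmetical comprehension and set induction [14]. $\mathsf{ACA}_0^+$ adds recursion along $\mathbb N$: for each arithmetical $\Phi$, possibly with parameters, there is a sequence of sets with
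$$Y_0=\emptyset,\qquad Y_{n+1}=\{x:\Phi(n,x,Y_n)\}.$$
Equivalently, every set has an $\omega$-th Turing jump. We write $\mathrm{WO}(\prec)$ for the statement that $\prec$ is a well-order. We use three known facts.

- **(F1)** $\mathsf{ACA}_0$ proves that if $X$ is a well-order, then so is the order $\omega^X$ of finite multisets over $X$. This is due to Girard; see [15, Theorem 1.1].
- **(F2)** From a $\Pi^1_1$ sentence one can compute a primitive recursive order $\prec$ on $\mathbb N$, provably linear in $\mathsf{PA}$, such that $\mathsf{ACA}_0$ proves the sentence equivalent to $\mathrm{WO}(\prec)$. Take the Kleene–Brouwer order of its normal-form tree [14, Lemmas V.1.3 and V.1.4], and put the numbers outside the tree on top.
- **(F3)** Let $\zeta_0$ be the least ordinal $\alpha$ with $\varepsilon_\alpha=\alpha$. For the standard notations, $\mathsf{ACA}_0^+$ proves $\mathrm{WO}(\alpha)$ for each $\alpha<\zeta_0$, but not $\mathrm{WO}(\zeta_0)$ [16, Theorem 3.5]; see also [15].

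## 4 Timers

Section 4.1 builds a system with one timer and proves two lemmas about its traces. Section 4.2 derives the reduction, and Section 4.3 shows that it is optimal.

### 4.1 The One-Timer System

We begin with a standard tableau, similar to that of [4]. Let $\psi_0$ be the negation normal form of $\neg\varphi$. For each subformula $\psi(\vec x)$ of $\psi_0$ whose top operator is temporal, add a relation $r_\psi(\vec x)$. Let $[\psi]$ be the first-order formula obtained from $\psi$ by replacing its maximal temporal subformulas with these relations. Add $[\psi_0]$ to $\iota$, and add to $\tau$ the universal closures of
$$r_{\bigcirc a}\to[a]',\qquad r_{a\mathcal Ub}\to[b]\vee([a]\wedge r'_{a\mathcal Ub}),\qquad r_{a\mathcal Rb}\to[b]\wedge([a]\vee r'_{a\mathcal Rb}).$$
For each subformula $a\,\mathcal U\,b$, add a *fairness relation* $F(\vec x)$ with the axiom $\forall\vec x.\,F\to\neg r_{a\mathcal Ub}\vee[b]$.

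Next, Skolemize the axiom, the initial condition and the transition formula, using fresh unprimed function symbols. Add a constant of each sort. Call the result $\mathcal T_1$ and its signature $\Sigma_1$. All three formulas of $\mathcal T_1$ are universal. An infinite trace of $\mathcal T_1$ is *fair* if $F(\vec a)$ holds infinitely often for every fairness relation $F$ and every tuple $\vec a$.

**Lemma 1.** *The $\Sigma$-reducts of the fair traces of $\mathcal T_1(\mathcal S)$ are exactly the infinite traces of $\mathcal T(\mathcal S)$ that violate $\varphi$.*

We now replace fairness by a timer. The relation $V$ holds the visited elements, $E_f$ remembers past values of $f$, and $W_F$ holds the tuples still waiting for $F$ in the current round.

**Definition 1.** The *one-timer system* $\mathcal P(\mathcal T,\varphi)$ extends $\mathcal T_1$ with

- a unary relation $V$ on each sort,
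- a relation $E_f$ for each function symbol $f\in\Sigma_1$, including constants,
- a relation $W_F$ for each fairness relation $F$, and
- one constant $t$ of a new sort interpreted as $\mathbb N$.

It adds the universal closures of the axioms
$$\text{(A1)}\ \ E_f(\vec x,f(\vec x)),\qquad\qquad \text{(A2)}\ \ t=0\to\neg W_F(\vec x),$$
and of the transition constraints
$$\begin{array}{ll}
\text{(T1)} & E_f(\vec x,y)\to E'_f(\vec x,y),\\
\text{(T2)} & V(x)\to V'(x),\\
\text{(T3)} & V(\vec x)\wedge E_f(\vec x,y)\to V'(y),\\
\text{(T4)} & \big(W_F(\vec x)\vee(t=0\wedge V(\vec x))\big)\wedge\neg F(\vec x)\to W'_F(\vec x),\\
\text{(T5)} & t>0\to t'=t-1.
\end{array}$$
Here $V(\vec x)$ abbreviates $\bigwedge_jV(x_j)$, which is true for the empty tuple.

Unlike the timer system of [1], this system may have infinite traces that satisfy $\varphi$. The next lemma says that each of them contains a counterexample.

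**Lemma 2.** *Let $\mathcal S$ be hereditary. Given an infinite trace of $\mathcal P(\mathcal T,\varphi)$, let $H$ be the set of elements that are in $V$ at some time. Restricting the $\Sigma_1$-reduct of every state to $H$ gives a fair trace of $\mathcal T_1(\mathcal S)$.*

Conversely, no counterexample is lost, whatever the cardinality of its domain.

**Lemma 3.** *Every fair trace of $\mathcal T_1(\mathcal S)$ expands to an infinite trace of $\mathcal P(\mathcal T,\varphi)$.*

### 4.2 The One-Timer Reduction

**Theorem 1.** *The system $\mathcal P(\mathcal T,\varphi)$ is computable in polynomial time. For every hereditary semantics $\mathcal S$, we have $\mathcal T(\mathcal S)\models\varphi$ if and only if $\mathcal P(\mathcal T,\varphi)$ terminates over $\mathcal S$.*

The timer occurs only in the ground atoms $t=0$, $t>0$ and $t'=t-1$, and no symbol connects its sort with another sort. The hypothesis can be weakened by first axiomatizing satisfaction with extra symbols, a device going back to [13].

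**Corollary 1.** *There is a polynomial-time reduction with one integer timer that is sound and complete for every semantics closed under elementary substructures.*

### 4.3 Optimality

Call a system *scalar* if it uses the timer sort only through constants and computable built-in operations, and never quantifies over that sort. Its other auxiliary sorts may be uninterpreted or finite. The reductions above produce scalar systems. Like the reduction of [1], they do not depend on $\mathcal S$.

**Theorem 2.**

1. *Even when all sorts of $\mathcal T$ are uninterpreted, there is no computable sound and complete reduction to termination of scalar systems whose timers are eventually constant on every infinite trace. In particular, at least one timer is needed.*
2. *No reduction to termination of scalar systems that is independent of $\mathcal S$ is sound and complete for all $\mathcal S$.*
3. *There is a polynomial-time reduction with one unary timer function that is sound and complete for all $\mathcal S$.*

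Thus the least number of timers is one. Its least arity is zero under the closure hypothesis, and one without it.

## 5 Rankings

Section 5.1 describes the proofs that we study. Section 5.2 characterizes their power and proves completeness. Section 5.3 shows that prophecy is needed.

### 5.1 Termination Proofs with Auxiliary Symbols

A *standard system* has a sort $\mathrm{nat}$, interpreted as $\mathbb N$ with $0,1,+,\times,<$ and a predecessor satisfying $0-1=0$. Its other sorts are uninterpreted. A *finite sort* is one that the axioms map injectively into a bounded set of numbers. We code timer values in $\mathrm{nat}$, with $0$ for $\infty$ and $j+1$ for $j$, but keep the usual notation for them. Both Theorem 1 and the reduction of [1] then map standard systems to standard systems.

A formula is *derivable* if it follows in first-order logic from $\mathsf{PA}$. Here $\mathsf{PA}$ is in the language of arithmetic alone, so it provides no induction over state symbols.

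An implicit ranking $R$ consists of two-state formulas $R_>$ and $R_\ge$ and a one-state formula $R_{\min}$, possibly with parameters. We recall the constructors of [1]. The formula $\mathrm{ord}(\ell)$ says that $\ell$ is a strict partial order that does not change in the step. An entry "$\ge$" stands for the $R_\ge$ formula of the same row, and similarly for "$>$".

| Constructor | $R_>$ | $R_\ge$ | $R_{\min}$ |
|---|---|---|---|
| $\mathrm{Bin}(\alpha)$ | $\alpha\wedge\neg\alpha'$ | $\alpha'\to\alpha$ | $\neg\alpha$ |
| $\mathrm{Pos}(u,\ell)$ | $\mathrm{ord}(\ell)\wedge\ell(u',u)$ | $\mathrm{ord}(\ell)\wedge(\ell(u',u)\vee u'=u)$ | $\forall y.\neg\ell(y,u)$ |
| $\mathrm{Cond}(Q,\alpha)$ | $\alpha\wedge(\neg\alpha'\vee Q_>)$ | $\neg\alpha'\vee(\alpha\wedge Q_\ge)$ | $\neg\alpha$ |
| $\mathrm{PW}(Q^1,\dots,Q^m)$ | ${\ge}\wedge\bigvee_jQ^j_>$ | $\bigwedge_jQ^j_\ge$ | $\bigwedge_jQ^j_{\min}$ |
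| $\mathrm{Lex}(Q^1,\dots,Q^m)$ | $\bigvee_j(Q^j_>\wedge\bigwedge_{i<j}Q^i_\ge)$ | ${>}\vee\bigwedge_jQ^j_\ge$ | $\bigwedge_jQ^j_{\min}$ |
| $\mathrm{DomPW}(Q,\vec y)$ | ${\ge}\wedge\exists\vec y.Q_>$ | $\forall\vec y.Q_\ge$ | $\forall\vec y.Q_{\min}$ |
| $\mathrm{DomLex}(Q,y,\ell)$ | ${\ge}\wedge\exists y.Q_>$ | $\mathrm{ord}(\ell)\wedge\forall y.(Q_\ge(y)\vee\exists z.\,\ell(y,z)\wedge Q_>(z))$ | $\forall y.Q_{\min}$ |

The last constructor, $\mathrm{DomPerm}$, is like $\mathrm{DomPW}$. It compares $\vec y$ in the pre-state with its image in the post-state under some product of boundedly many disjoint transpositions.

A ranking has two kinds of *soundness conditions*, which we discharge as in [1].

- Each order $\ell$ must be well-founded. We accept $<$ on numbers, $<$ on timers, and any order on a finite sort.
- In each $\mathrm{Dom}$ constructor, for every value of the remaining parameters, only finitely many $\vec y$ may falsify $Q_{\min}$. We accept this when the sorts are finite. We also accept it when verification conditions show that these tuples lie in a definable set that starts with at most $m$ elements and gains at most $m$ per step.

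Before choosing a ranking, the user may add auxiliary symbols of familiar kinds [4,8].

**Definition 2.** An *auxiliary step* adds one fresh symbol to a system in one of the following ways, where $\alpha$ is a first-order formula over the current signature.

- *History.* Add a relation or function $g$. Its initial value is defined by a formula or term over the old symbols. Its next value is defined by a formula or term over $g$ and the old symbols, primed or unprimed.
- *Witness.* Add an immutable function $g$, with the initial condition $\forall\vec x,y.\,\alpha(\vec x,y)\to\alpha(\vec x,g(\vec x))$.
- *Prophecy.* Add a timer function $t_\alpha(\vec x)$ as in [1]. It is $0$ exactly when $\alpha(\vec x)$ holds, it decreases by one when positive and finite, and it stays $\infty$ once it is $\infty$.

Every infinite trace expands along each of these steps, so the steps do not affect termination. From now on, $\prec$ is a primitive recursive relation that $\mathsf{PA}$ proves to be a strict linear order of $\mathbb N$.

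**Definition 3.** A *$\prec$-proof* of a standard system consists of finitely many auxiliary steps, an invariant $\theta$, and a parameter-free ranking $R$ built from the constructors. For the extended system $(\Gamma,\iota,\tau)$, the formulas
$$\iota\wedge\Gamma\to\theta,\qquad \theta\wedge\Gamma\wedge\tau\wedge\Gamma'\to\theta'\wedge R_>$$
must be derivable. The soundness conditions must be discharged as above, with derivable verification conditions and with $\prec$ as one more accepted order. A *basic proof* is a $\prec$-proof in which $\prec$ is $<$.

### 5.2 Completeness of the Proof Rule

The first lemma bounds what the constructors can express. Let $\mathbb W$ be $\mathbb N\cup\{\infty\}$ followed by a copy of $(\mathbb N,\prec)$. For basic proofs, omit the copy. Order $\mathbb W^d$ lexicographically, and compare finite multisets over it by the greatest element whose multiplicities differ [17].

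**Lemma 4.** *For each ranking $R$ over accepted orders there are a number $d$ and a map $\rho$ with the following properties. The map sends each state satisfying the soundness conditions, together with values of the parameters, to a finite multiset over $\mathbb W^d$. Moreover, $R_>$ implies $\rho>\rho'$, $R_\ge$ implies $\rho\ge\rho'$, and $R_{\min}$ implies $\rho=\emptyset$.*

The second lemma shows what timers add: they turn a changing relation into an immutable table of all its future values. A *clock* is a history constant $c$ with initial value $0$ and $c'=c+1$.

**Lemma 5.** *Let $\alpha(\vec x)$ be a formula over a standard system with a clock. Two auxiliary steps produce an immutable relation $\widehat\alpha(n,\vec x)$ and a derivably inductive invariant that, together with the axioms, implies $\forall\vec x.\,\widehat\alpha(c,\vec x)\leftrightarrow\alpha(\vec x)$.*

For a standard system $\mathcal P$, let $\mathrm{Term}(\mathcal P)$ be the $\Pi^1_1$ sentence saying that $\mathcal P$ has no infinite trace whose uninterpreted sorts are subsets of $\mathbb N$. By the Löwenheim–Skolem theorem, it is true exactly when $\mathcal P$ terminates.

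**Theorem 3.** *For a standard system $\mathcal P$, the following are equivalent.*

1. *$\mathcal P$ has a $\prec$-proof.*
2. *$\mathcal P$ has a $\prec$-proof with the ranking $\mathrm{Lex}(\mathrm{Pos}(h,<),\mathrm{Pos}(k,\prec))$, where $h$ and $k$ are history constants.*
3. *$\mathsf{ACA}_0^++\mathrm{WO}(\prec)$ proves $\mathrm{Term}(\mathcal P)$.*

*In particular, $\mathcal P$ has a basic proof if and only if $\mathsf{ACA}_0^+$ proves $\mathrm{Term}(\mathcal P)$. In that case the ranking can be $\mathrm{Pos}(h,<)$, where $h$ decreases by one in every step.*

Combining this with the reduction gives completeness of the whole method.

**Theorem 4.** *Let $\mathcal T$ be a standard system and $\varphi$ an FO-LTL property. Let $\mathcal P$ be the system produced by Theorem 1, or by the reduction of [1] when that applies. The following are equivalent.*

1. *$\mathcal T\models\varphi$.*
2. *$\mathcal P$ has a $\prec$-proof for some primitive recursive well-order $\prec$.*
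3. *$\mathcal P$ has a basic proof with the ranking $\mathrm{Pos}(h,<)$, if verification conditions need only be true in the intended semantics.*

*The order and the proof in (2) can be computed from $\mathcal T$ and $\varphi$.*

The order in (2) must be allowed to vary. For a fixed $\prec$, the provable instances are recursively enumerable, whereas the true instances are not even arithmetical (see the proof of Theorem 2).

### 5.3 The Need for Prophecy

For $\alpha\le\zeta_0$, let $\prec_\alpha$ be the standard order on notations for the ordinals below $\alpha$, given by an arithmetical formula. The system $\mathrm{Down}_\alpha$ has one numeric variable $x$, an arbitrary initial value, and the transition $x'\prec_\alpha x$. It terminates, but a basic proof may not assume that $\prec_\alpha$ is well-founded.

**Theorem 5.**

1. *If $\alpha\ge\omega^{\omega^\omega}$, then $\mathrm{Down}_\alpha$ has no basic proof without prophecy steps, even if verification conditions need only be true in the intended semantics. The same holds for the system that [1] produces from $\mathrm{Down}_\alpha$ and the property "false".*
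2. *With prophecy steps, $\mathrm{Down}_\alpha$ has a basic proof if and only if $\alpha<\zeta_0$.*

For example, $\mathrm{Down}_{\varepsilon_0}$ is out of reach of the constructors alone. With auxiliary symbols, it has a proof whose rank is one natural number.

## 6 Related Work

The closest work is [1], from which we take the setting, prophecy timers and the termination rule. The constructors originate in [2], and the inductive finiteness argument in [6]. The reduction of [1] uses one timer function per subformula. That paper gives no lower bound on timers and no completeness result for the termination rule.

Our rounds are modeled on the fair segments of [3,4], and the waiting sets resemble the breakpoint construction of [9]. In [3,4], fairness is tracked on a finite footprint of the trace, and only the direction corresponding to Lemma 3 is needed. The new ingredient is closure under the Skolem functions of all earlier states, which gives the converse. The power of prophecy in that incomplete reduction is studied in [4,5].

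Replacing fairness by unbounded nondeterministic counters goes back to explicit schedulers [10]. For recursive trees and automata, Harel [11] and Vardi [12] reduce very general temporal conditions to well-foundedness, which yields completeness with ordinal ranks. Kura and Unno [18] give a sound and complete transformation of fixed-point logics over interpreted domains into constraints on unknown relations. Our states are instead first-order structures of any cardinality, and our reduction is itself a first-order specification.

Measuring temporal proofs against classical theories with explicit time is due to Andréka, Németi and Sain [19] and to Abadi [7]. Abadi uses clocks and auxiliary predicates to obtain a temporal calculus as strong as Peano arithmetic, and the proof of Theorem 3 builds on that idea. Our theorem concerns proofs with one invariant and one ranking, and it identifies a different theory. The logical strength of other termination methods is studied in [20,21].

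Our results are theoretical. We have not implemented the one-timer reduction, and the proofs built in Theorem 3 are not meant to be written by hand. Whether the simpler arithmetic of Definition 1 helps solvers in practice remains to be tested.

## A Proofs

### Proof of Lemma 1

Skolemization does not change the reducts of infinite traces. Each Skolemized formula implies the original one. Conversely, the fresh functions can be chosen separately in each state, with those for $\tau$ in state $i$ witnessing the step to state $i+1$. It therefore suffices to consider the tableau.

Suppose that a trace violates $\varphi$. Interpret $r_\psi$ in state $i$ as the truth value of $\psi$ at $i$, and interpret $F$ as $\neg r_{a\mathcal Ub}\vee[b]$. Then $[\psi]$ always has the truth value of $\psi$, so all constraints hold. If $a\,\mathcal U\,b$ is false at $i$, then $F$ holds at $i$. Otherwise $b$, and hence $F$, holds at some $j\ge i$. So the trace is fair.

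Conversely, take a fair trace. We show by induction on $\psi$ that $[\psi]$ at $i$ implies $\psi$ at $i$, under every assignment. The cases of literals, $\wedge$, $\vee$, quantifiers and $\bigcirc$ are immediate.

For $a\,\mathcal R\,b$, the constraint makes $[b]$ hold from $i$ up to and including the first position satisfying $[a]$, or forever if there is none. For $a\,\mathcal U\,b$, suppose that $[b]$ fails at all $j\ge i$. Then $r_{a\mathcal Ub}$ holds at all $j\ge i$, so $F$ holds at none of them, contradicting fairness. Hence there is a first $j\ge i$ satisfying $[b]$, and the constraint gives $[a]$ on $[i,j)$.

Since $[\psi_0]$ holds initially, the trace violates $\varphi$. ∎

### Proof of Lemma 2

A subscript denotes the interpretation in the corresponding state. Let $f\in\Sigma_1$, let $i\in\mathbb N$, and let $\vec a$ be a tuple over $H$. By (T2), there is $j\ge i$ such that all entries of $\vec a$ are in $V_j$. By (A1) and (T1), $E_f(\vec a,f_i(\vec a))$ holds in state $j$. By (T3), $f_i(\vec a)\in V_{j+1}$.

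Thus $H$ is closed under every function of every state. It meets every sort, since every sort has a constant. So $H$ carries a substructure of each state, and of each two-state structure. The formulas of $\mathcal T_1$ are universal and $\mathcal S$ is hereditary, so the restrictions form a trace of $\mathcal T_1(\mathcal S)$.

For fairness, fix $F$, a tuple $\vec a$ over $H$, and a time $i$. By (T5), the timer is zero infinitely often. Choose $j\ge i$ with $t_j=0$ and all entries of $\vec a$ in $V_j$. If $F(\vec a)$ failed at all times from $j$ on, then (T4) would make $W_F(\vec a)$ hold at all times after $j$. This contradicts (A2) at the next zero of the timer. ∎

### Proof of Lemma 3

In state $i$, let $E_f$ be the union of the graphs of $f_0,\dots,f_i$. Let $V_0=\emptyset$, and let $V_{i+1}$ be the least set satisfying (T2) and (T3). The signature is finite, and each tuple has at most $i+1$ successors under each $E_f$ at time $i$. By induction, every $V_i$ is finite.

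Put $z_0=0$. Let $z_{j+1}$ be the least $z>z_j$ such that, for every $F$ and every tuple $\vec a$ over $V_{z_j}$, the atom $F(\vec a)$ holds somewhere in $[z_j,z)$. Such a $z$ exists because the trace is fair and there are finitely many of these atoms.

Let $t_i$ be the distance from $i$ to the least $z_j\ge i$. This gives (T5). Let $W_F$ be empty at time $0$. For $z_j<i\le z_{j+1}$, let $W_F$ at time $i$ consist of the tuples over $V_{z_j}$ for which $F$ fails throughout $[z_j,i)$. This set is empty at $i=z_{j+1}$, which gives (A2).

It remains to check (T4). At $i=z_j$, its premise describes exactly the tuples over $V_{z_j}$ for which $F$ fails at $i$. For $z_j<i<z_{j+1}$ we have $t_i>0$, and its premise describes exactly the waiting tuples for which $F$ fails at $i$. In both cases these tuples form $W_F$ at time $i+1$. ∎

### Proof of Theorem 1

The tableau, Skolemization and Definition 1 each take polynomial time. If $\mathcal T(\mathcal S)\not\models\varphi$, then Lemmas 1 and 3 give an infinite trace of $\mathcal P(\mathcal T,\varphi)$. If there is such a trace, then Lemmas 2 and 1 give a trace of $\mathcal T(\mathcal S)$ that violates $\varphi$. ∎

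### Proof of Corollary 1

Add uninterpreted sorts of variables, assignments and codes, with the following symbols and universal axioms.

Variables have a zero and an injective successor whose range omits zero. For each sort $\sigma$ of $\Sigma$, add functions $\mathrm{get}_\sigma(a,v)$ and $\mathrm{put}_\sigma(a,v,d)$. The axioms say that $\mathrm{put}_\sigma(a,v,d)$ has the value $d$ at $(\sigma,v)$ and agrees with $a$ elsewhere.

Codes have constructors for $\neg$, $\wedge$, each $\exists_\sigma$, and each form of unnested atom over $\Sigma$. Add a relation $\mathrm{Sat}(p,a)$ with Tarski's clauses for atoms, $\neg$ and $\wedge$. For quantifiers, add functions $w_\sigma$ and the axioms
$$\mathrm{Sat}(p,\mathrm{put}_\sigma(a,v,d))\to\mathrm{Sat}(\exists_\sigma(v,p),a),$$
$$\mathrm{Sat}(\exists_\sigma(v,p),a)\to\mathrm{Sat}(p,\mathrm{put}_\sigma(a,v,w_\sigma(v,p,a))).$$

Add these axioms to $\Gamma$. Every trace expands to a trace of the new system, by using actual variables, assignments and formulas. So the verification problem is unchanged.

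In any model of these axioms, induction on $\psi$ shows that $\mathrm{Sat}(\ulcorner\psi\urcorner,a)$ holds exactly when $\psi$ holds under the assignment read from $a$. A substructure is again a model and agrees on $\mathrm{Sat}$. Using $\mathrm{put}$, it also represents every finite assignment of its own elements. Its $\Sigma$-reduct is therefore an elementary substructure. Hence the models whose $\Sigma$-reduct lies in $\mathcal S$ form a hereditary class, and Theorem 1 applies. ∎

### Proof of Theorem 2

Fix a scalar system, sizes for its finite sorts, and an infinite sequence of timer values. Unroll the system with one copy of the signature per time point, and replace each atom about timers by its truth value. This gives a countable first-order theory, whose models are the infinite traces with these sizes and timer values.

(1) Suppose that the timers are eventually constant on every infinite trace. By compactness, the system fails to terminate exactly when, for some sizes and some eventually constant timer sequence, every finite part of the unrolling is satisfiable. This is a $\Sigma^0_2$ condition.

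On the other hand, let $\mathcal T$ have one uninterpreted sort and immutable symbols $0,S,+,\times$ satisfying the axioms of Robinson arithmetic. Let it have a constant $c$ with initial value $0$ and $c'=S(c)$. Its traces satisfying $\forall x.\lozenge(c=x)$ are exactly those over a copy of the standard model. So, for an arithmetical sentence $\chi$, the property $(\forall x.\lozenge(c=x))\to\chi$ holds exactly when $\chi$ is true. A reduction as in (1) would make arithmetical truth arithmetical, contradicting Tarski's theorem.

(2) Let $\mathcal T$ have one sort, one constant $c$ and no constraints, and let $\varphi=\neg\forall x.\lozenge(c=x)$. The property fails over countably infinite structures and holds over uncountable ones. A correct reduction must therefore produce a system with an infinite trace in which this sort is countably infinite. Fix the timer values and finite sizes of that trace. By compactness, the unrolling has a model in which the sort is uncountable. So the system does not terminate over the uncountable structures either, and the reduction is incorrect for them.

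(3) Extend $\mathcal T_1$ with an uninterpreted sort $O$ and a timer $u:O\to\mathbb N$ satisfying $u(o)>0\to u'(o)=u(o)-1$. For each $F$, add an immutable function $e_F$ into $O$ and the axiom $u(e_F(\vec x))=0\to F(\vec x)$.

Every $u(o)$ is zero infinitely often, so every infinite trace is fair. Conversely, given a fair trace, let $O$ consist of the pairs $e_F(\vec a)=(F,\vec a)$ and one spare element with timer $0$. Let $u(F,\vec a)$ be the distance to the next time at which $F(\vec a)$ holds. Now apply Lemma 1. ∎

### Proof of Lemma 4

Each accepted order $\ell$ has a strictly monotone map $\mathrm{ht}_\ell$ into $\mathbb W$ that depends only on the interpretation of $\ell$. For $<$ and $\prec$, take the inclusion. On a finite sort, take the number of predecessors. If $\ell$ is not a strict order in some state, put $\rho=\emptyset$ there for $\mathrm{Pos}$ and $\mathrm{DomLex}$. This is harmless, because their $R_>$ and $R_\ge$ are then false.

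We define $\rho$ by recursion on the ranking, padding tuples with trailing zeros to make their lengths agree. Write $\uplus$ for multiset union, and $w\cdot M$ for the result of prefixing $w$ to every tuple of $M$.

- For $\mathrm{Bin}(\alpha)$, take $\{0\}$ if $\alpha$ holds, and $\emptyset$ otherwise.
- For $\mathrm{Pos}(u,\ell)$, take $\emptyset$ if $u$ is $\ell$-minimal, and $\{\mathrm{ht}_\ell(u)\}$ otherwise.
- For $\mathrm{Cond}(Q,\alpha)$, take $\rho_Q\uplus\{\vec0\}$ if $\alpha$ holds, and $\emptyset$ otherwise.
- For $\mathrm{PW}$, take $\biguplus_j\rho_{Q^j}$.
- For $\mathrm{DomPW}$ and $\mathrm{DomPerm}$, take $\biguplus_{\vec y}\rho_Q(\vec y)$.
- For $\mathrm{Lex}$, take $\biguplus_j(m-j)\cdot\rho_{Q^j}$.
- For $\mathrm{DomLex}$, take $\biguplus_y\mathrm{ht}_\ell(y)\cdot\rho_Q(y)$.

The unions over the domain are finite, by the soundness conditions and because $Q_{\min}$ implies $\rho_Q=\emptyset$. The claim about $R_{\min}$ is immediate in every case. Union is commutative and strictly monotone in each argument, which settles all constructors except $\mathrm{Lex}$ and $\mathrm{DomLex}$.

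For $\mathrm{Lex}$, suppose that component $j$ decreases and no earlier component increases. Then the part of $\rho$ with first entry at least $m-j$ strictly decreases, and this part decides the comparison. If no component increases, monotonicity applies.

For $\mathrm{DomLex}$, assume $R_\ge$. If no $\rho_Q(y)$ increases, monotonicity gives $\rho\ge\rho'$, with strict inequality under $R_>$. Otherwise, choose $y$ of greatest height among the finitely many elements at which $\rho_Q$ increases. By $R_\ge$, there is $z$ of greater height at which $\rho_Q$ strictly decreases. The part of $\rho$ with first entry at least $\mathrm{ht}_\ell(z)$ then strictly decreases, so $\rho>\rho'$. ∎

### Proof of Lemma 5

Add a prophecy timer $u(n,\vec x)$ for the formula $c=n\wedge\alpha(\vec x)$. Add a history relation $\widehat\alpha(n,\vec x)$ that is initialized to $u(n,\vec x)=n$ and never changes. The invariant is
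$$\forall n\ge c\ \forall\vec x.\quad\widehat\alpha(n,\vec x)\leftrightarrow u(n,\vec x)=n-c.$$
It holds initially, since $c=0$.

For preservation, let $n\ge c+1$. Then $c\ne n$, so $u(n,\vec x)\ne0$. The timer therefore either stays $\infty$ or decreases by one. Hence $u(n,\vec x)=n-c$ is equivalent to $u'(n,\vec x)=n-c'$.

Finally, at $n=c$ the invariant says that $\widehat\alpha(c,\vec x)$ is equivalent to $u(c,\vec x)=0$. By the timer axiom, this is equivalent to $\alpha(\vec x)$. ∎

### Proof of Theorem 3

The implication from (2) to (1) is trivial.

**From (1) to (3).** Fix a $\prec$-proof and reason in $\mathsf{ACA}_0^++\mathrm{WO}(\prec)$. Suppose that a set codes an infinite trace of $\mathcal P$. Expand the trace along the finitely many auxiliary steps, as follows.

- For a witness, take the least witness in the first state, or the least element if there is none.
- For a prophecy timer, take the distance to the next time at which its formula holds, or $\infty$.
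- For a history symbol, use recursion along $\mathbb N$. For a function, recurse on its graph, which is total at each stage by induction.

The first two definitions are arithmetical, and the third is an axiom of $\mathsf{ACA}_0^+$.

Each verification condition has a fixed finite derivation from $\mathsf{PA}$. This derivation can be repeated for the coded states, so the condition holds at every step. Arithmetical induction then shows that $\theta$ holds at all times. It also shows that each inductively finite set is finite at all times. So the soundness conditions hold in every state, and $R_>$ holds at every step.

For the fixed ranking $R$, the map of Lemma 4 is arithmetical in the trace, and the proof of that lemma uses only finite combinatorics. We obtain an infinite descending sequence of finite multisets over $\mathbb W^d$. But $\mathrm{WO}(\prec)$ implies that $\mathbb W^d$ is well-ordered, contradicting (F1).

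**From (3) to (2).** We define a first-order theory $U$ that describes an infinite trace, show that it is inconsistent, and turn a finite inconsistent part into a proof.

*Step 1: the theory.* For each non-arithmetical relation $Z$ of $\mathcal P$, introduce a relation $\widehat Z(n,\vec x)$ with an extra time argument. Do the same for the graph of each non-arithmetical function. Let $B_{\mathcal P}(n)$ say that

- the graphs at time $n$ are total functions,
- $\Gamma$ holds at time $n$, and $\tau$ holds between times $n$ and $n+1$, and
- if $n=0$, then $\iota$ holds at time $0$.

Thus $\beta:=\forall n.B_{\mathcal P}(n)$ says that these relations describe an infinite trace.

Let $L$ be the least signature that contains arithmetic and these relations, and is closed under two operations. For every $L$-formula $\alpha(\vec x,y)$, it contains a function $g_\alpha(\vec x)$. For every formula $\Phi(n,\vec x,Y)$ over $L$ and one extra relation symbol $Y(\vec x)$, it contains a relation $\widehat Y_\Phi(n,\vec x)$. The theory $U$ consists of $\mathsf{PA}$ and the following axioms.

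- **(U1)** The witness axioms $\forall\vec x,y.\,\alpha(\vec x,y)\to\alpha(\vec x,g_\alpha(\vec x))$.
- **(U2)** The sentence $\forall n.B_{\mathcal P}(n)$.
- **(U3)** The recursion axioms $\forall n.B_\Phi(n)$, where $B_\Phi(n)$ is
$$\forall\vec x.\ \big(n=0\to\neg\widehat Y_\Phi(n,\vec x)\big)\wedge\big(\widehat Y_\Phi(n+1,\vec x)\leftrightarrow\Phi(n,\vec x,\widehat Y_\Phi(n,\cdot))\big).$$
- **(U4)** The induction axioms $\forall n.B_\psi(n)$ for all $L$-formulas $\psi(n,\vec p)$, where $B_\psi(n)$ is
$$\forall\vec p.\ \psi(0,\vec p)\wedge\forall m.(\psi(m,\vec p)\to\psi(m+1,\vec p))\to\psi(n,\vec p).$$
- **(U5)** For each $L$-formula $\psi(n,\vec p)$, the statement that for all $\vec p$, the set $\{n:\psi(n,\vec p)\}$ is empty or has a $\prec$-minimal element.

*Step 2: $U$ is inconsistent.* Suppose that $U$ has a model, with number sort $M$. Let $\mathcal X$ be the family of subsets of $M$ that are definable with parameters.

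The family $\mathcal X$ is closed under arithmetical comprehension. It satisfies set induction by (U4) and $\mathrm{WO}(\prec)$ by (U5). It is closed under recursion along the numbers by (U3), where parameters are carried along as extra arguments in $\vec x$. So $(M,\mathcal X)$ satisfies $\mathsf{ACA}_0^++\mathrm{WO}(\prec)$, and hence $\mathrm{Term}(\mathcal P)$. We contradict this by finding a trace in $\mathcal X$.

Let $G$ be the finite set containing $g_\alpha$ and $g_{\neg\alpha}$ for each subformula $\exists y.\alpha$ or $\forall y.\alpha$ of $\beta$, together with a fixed constant of each uninterpreted sort. Fix a coding of finite sequences in which a code exceeds all its entries.

We define a tuple $e(m)$ by recursion on $m\in M$, with one component $e_\sigma(m)$ for each uninterpreted sort $\sigma$. If $m$ codes $(g,a_1,\dots,a_r)$, where $g\in G$ has $r$ arguments and result sort $\sigma$, put
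$$e_\sigma(m)=g(b_1,\dots,b_r).$$
Here $b_j=a_j$ if the $j$-th argument is numeric, and $b_j=e_{\sigma_j}(a_j)$ if it has the uninterpreted sort $\sigma_j$. All components not defined by this clause are the fixed constants.

Since each $a_j<m$, the graph of $e$ below $n+1$ is definable from its graph below $n$. Axiom (U3) provides the relation listing these stages. By (U4), each stage is the graph of a function on the numbers below $n$, and the stages extend one another. So $e$ is total and definable.

The ranges of the maps $e_\sigma$, together with $M$, are closed under $G$. By (U1) and induction on the subformulas of $\beta$, they carry a substructure that satisfies $\beta$. Replace each of its uninterpreted elements by the least $m$ that is mapped to it. The result is a definable copy of this substructure over subsets of $M$. It is an infinite trace of $\mathcal P$ coded in $\mathcal X$, a contradiction.

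*Step 3: realizing finitely many axioms.* By compactness, there is a finite set $U_0$ of axioms of the forms (U1)–(U5) that is inconsistent with $\mathsf{PA}$. Add a clock $c$ to $\mathcal P$. Then add the finitely many symbols of $L$ on which $U_0$ depends, in order of dependency.

- Obtain each $\widehat Z$ from Lemma 5.
- Obtain each $g_\alpha$ by a witness step.
- For $\widehat Y_\Phi$, add a history relation $Y$ that is initially empty and satisfies $Y'(\vec x)\leftrightarrow\Phi(c,\vec x,Y)$. Then apply Lemma 5 to $Y$.

All these $L$-symbols are immutable. Write $(\Gamma,\iota,\tau)$ for the extended system. Let $\theta_0$ be the conjunction of the invariants of Lemma 5, the formula $c=0\to\iota$, the witness axioms, and $B_\psi(c)$ for each (U4) axiom in $U_0$.

The formula $\theta_0$ is derivably inductive. The conjunct $c=0\to\iota$ is preserved because $c'\ne0$. The witness axioms mention only immutable symbols. Both $B_\psi(0)$ and $B_\psi(c)\to B_\psi(c+1)$ are logically valid.

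Let $B(n)$ be the conjunction of the formulas $B_{\mathcal P}(n)$, $B_\Phi(n)$ and $B_\psi(n)$ occurring in $U_0$. Along a transition, $\theta_0$ identifies the tables at time $c$ with the pre-state, and $\theta_0'$ identifies the tables at time $c+1$ with the post-state. So the following is derivable:
$$\theta_0\wedge\Gamma\wedge\tau\wedge\Gamma'\to B(c).\tag{1}$$

Next, let $\psi_1,\dots,\psi_q$ be the formulas of the (U5) axioms in $U_0$. Let $\chi(n)$ say that, for some $j$ and $\vec p$, the set $\{m:\psi_j(m,\vec p)\}$ contains $n$ and has no $\prec$-minimal element. If one of these axioms fails, then $\exists n.\chi(n)$ holds. By pure logic,
$$\chi(n)\to\exists m.\ m\prec n\wedge\chi(m).\tag{2}$$
Since $\theta_0$ contains the (U1) axioms of $U_0$, the inconsistency of $U_0$ makes the following derivable:
$$\theta_0\to\exists n.\neg B(n)\ \vee\ \exists n.\chi(n).\tag{3}$$

*Step 4: the ranking.* Add witness constants $n_0$ for $\neg B$ and $m_0$ for $\chi$. Add a witness function $g(n)$ for $m\prec n\wedge\chi(m)$. Add history constants $h$ and $k$, with initial values $n_0$ and $m_0$ and updates
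$$h'=h-1,\qquad k'=g(k).$$
Let $\theta$ be the conjunction of $\theta_0$, the three new witness axioms, and
$$\big(\neg B(n_0)\to h+c=n_0\big)\ \wedge\ \big(B(n_0)\to\chi(k)\big).$$

Initially $h+c=n_0$. If $B(n_0)$ holds, then $\forall n.B(n)$ holds by the choice of $n_0$, so (3) gives $\chi(m_0)$. Thus $\theta$ holds initially.

Now consider a transition from a state satisfying $\theta$. There are two cases.

- Suppose that $\neg B(n_0)$. By (1) we have $c\ne n_0$, so $h>0$. Hence $h'<h$ and $h'+c'=n_0$.
- Suppose that $B(n_0)$. Then $\chi(k)$ holds, so (2) gives $k'\prec k$ and $\chi(k')$. Also $h'\le h$.

In both cases $\theta'$ holds and the ranking $\mathrm{Lex}(\mathrm{Pos}(h,<),\mathrm{Pos}(k,\prec))$ decreases. All of this reasoning is derivable. The only soundness conditions concern $<$ and $\prec$, which are accepted. This proves (2) of the theorem.

When $\prec$ is $<$, the sentence $\mathrm{WO}(\prec)$ is provable in $\mathsf{ACA}_0$, and (U5) follows from (U4) and can be omitted. Then (3) reads $\theta_0\to\exists n.\neg B(n)$. Only the first case occurs, so $\mathrm{Pos}(h,<)$ suffices. ∎

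### Proof of Theorem 4

The standard semantics is hereditary. By Theorem 1, or by [1, Theorem 1] for the other reduction, (1) is equivalent to termination of $\mathcal P$, and hence to $\mathrm{Term}(\mathcal P)$.

Each of (2) and (3) implies termination. An infinite trace would expand along the auxiliary steps, and Lemma 4 would then give an infinite descending sequence in a well-order.

Assume (1). Compute $\prec$ from $\mathrm{Term}(\mathcal P)$ by (F2). Since $\mathrm{Term}(\mathcal P)$ is true, $\prec$ is a well-order. Also $\mathsf{ACA}_0+\mathrm{WO}(\prec)$ proves $\mathrm{Term}(\mathcal P)$. By Theorem 3 there is a $\prec$-proof, which can be found by enumeration. This gives (2).

For (3), observe that $\exists n.\neg B_{\mathcal P}(n)$ is true under every interpretation of the relations $\widehat Z$ over the standard numbers. Otherwise these relations would describe an infinite trace. Repeat Steps 3 and 4 of the previous proof with $B=B_{\mathcal P}$, using this fact in place of formula (3) there. Only the first case of Step 4 occurs. ∎

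### Proof of Theorem 5

(1) Suppose that such a proof exists. History and witness steps do not remove behavior: every initial state can be expanded, and every transition from an expanded state can be expanded. Hence every notation below $\alpha$ is the value of $x$ in some reachable state. Moreover, a reachable state with value $a$ has a successor with value $b$ for each $b\prec_\alpha a$.

The map $\rho$ of Lemma 4 decreases along all these transitions. By transfinite induction, the ordinal of $\rho$ in a reachable state is at least the ordinal denoted by $x$. For basic proofs, $\mathbb W$ has order type $\omega+1$. Therefore
$$\alpha\le\omega^{(\omega+1)^d}<\omega^{\omega^\omega},$$
a contradiction. For the property "false", the timers of [1] can be kept constant along every transition, so the same argument applies to the product system.

(2) An infinite trace of $\mathrm{Down}_\alpha$ is just an infinite $\prec_\alpha$-descending sequence. So $\mathsf{ACA}_0$ proves that $\mathrm{Term}(\mathrm{Down}_\alpha)$ is equivalent to $\mathrm{WO}(\alpha)$. The claim follows from Theorem 3 and (F3). ∎
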